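\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\w}{\mathsf w}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}

\title{Optimal regions of analyticity for the Dirichlet Laplacian\\ in a domain with asymptotically cylindrical end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet Laplacian in a domain whose end approaches a semi-cylinder arbitrarily slowly. Kalvin proved that if the end is analytic in a sector around its axis, then the singular continuous spectrum is empty and eigenvalues accumulate at most at the thresholds. We replace the sector by the region $|\Im z|<\ell\log\Re z$. The singular continuous spectrum and the accumulation points of eigenvalues are then confined to intervals of length $(2\ell)^{-2}$ above the thresholds, and this length cannot be decreased. Thus any width growing faster than the logarithm gives Kalvin's two conclusions, and no multiple of the logarithm does. The metric may also contain non-analytic terms with some axial derivative of size $O(1/x)$, and this rate is optimal too. For the meromorphic continuation of resolvent matrix elements, no region of sublinear width is sufficient.
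\end{abstract}

\section{Introduction}

Let $\G\subset\R^{n+1}$ be the union of a bounded set and an end $\varkappa((0,\infty)\times\Omega)$, where $\Omega\subset\R^n$ is bounded and $\varkappa$ is a diffeomorphism. The end is asymptotically cylindrical if the pullback $\mathsf g$ of the Euclidean metric tends to the Euclidean metric as the axial coordinate $x$ tends to infinity. We study the spectrum of the Dirichlet Laplacian $\Delta\geq0$ in $\G$ when no rate of this convergence is prescribed.

In \cite{K1} Kalvin assumed that $\varkappa$ is analytic in $x$, and stabilizes, in a sector $|\arg z|<\alpha$. He used complex scaling to continue resolvent matrix elements across the essential spectrum. He deduced that $\Delta$ has no singular continuous spectrum and that its eigenvalues are discrete away from the thresholds. Extensions to manifolds, exponential decay of eigenfunctions, and a limiting absorption principle followed in \cite{K2,K3,K4}, again for sectors. Mourre's method needs no analyticity, but its applications to such ends, e.g.\ \cite{KT,RT}, assume that the metric or its first derivatives stabilize faster than $1/x$. Neither approach covers a strip of width $1+\sin(x/\log x)/\log\log x$.

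In this paper we determine how wide the region of analyticity has to be for each part of Kalvin's theorem. For the statements on the singular spectrum the critical width is logarithmic, and we find the exact relation between the coefficient of the logarithm and the distance to the threshold. For the meromorphic continuation the critical width is linear.

Apart from \cite{K1}, the closest earlier work is that of Kiselev \cite{Ki} on the operator $-d^2/dx^2+V$. He proved that $V=O(1/x)$ excludes singular continuous spectrum, and that no slower rate does. We use his ideas of counting resonant energy intervals on each scale and of repeatedly splitting an eigenvalue into two of half the weight. We also use the counting of decaying solutions from \cite{KLS}, and the method of \cite{Na,Si} for producing dense eigenvalues. Embedded singular continuous spectrum on asymptotically hyperbolic manifolds was constructed in \cite{JL}. In our setting the perturbation has no rate of decay and infinitely many channels are coupled. We first pass to a finite system by a linear version of the center manifold reduction \cite{Kir,Mi}. Then we show that the reflection in this system is exponentially small in the width of analyticity. Estimates of this kind are familiar in adiabatic theory \cite{Nei,Nen}. Here the sharp exponent is needed, and we obtain it by removing a narrow band of frequencies from a Riccati equation.

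The results are stated in Section~\ref{s2}. Section~\ref{s3} contains the reduction to a finite system, and Section~\ref{s4} the estimate of the reflection. In Section~\ref{s5} we localize the singular spectrum. The examples showing optimality are prepared in Section~\ref{s6} and constructed in Section~\ref{s7}.

\section{Statement and discussion of results}\label{s2}

Let $\Omega\subset\R^n$, $n\geq1$, be a bounded domain with smooth boundary, and let $\Pi=\R_+\times\Omega$, with coordinates $(x,y)$. Let $\G\subset\R^{n+1}$ be a domain with smooth boundary that is the union of a bounded set and an end $\mathcal C=\varkappa(\Pi)$. Here $\varkappa:\overline\Pi\to\overline{\mathcal C}$ is a diffeomorphism taking $\R_+\times\partial\Omega$ into $\partial\G$. We identify $\mathcal C$ with $\Pi$, extend the function $x$ to $\G$ by zero, and put $\mathsf g=(\varkappa')^\top\varkappa'$. The thresholds $\nu_1<\nu_2<\dots$ are the distinct eigenvalues of the Dirichlet Laplacian $\Delta_\Omega$. For a matrix function $b(x,y)$ we write $|b(x)|$ for the norm of $b(x,\cdot)$ in $L^\infty(\Omega)$.

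For $\ell>0$ and $R>1$ let
$$
\mathbb L_\ell=\{z\in\C:\Re z>R,\ |\Im z|<\ell\log\Re z\},\qquad
\Sigma_\ell=\bigcup_{j\geq1}\bigl[\nu_j,\nu_j+(2\ell)^{-2}\bigr].
$$
We say that the condition $(\mathrm A_\ell)$ holds if, for some $R$ and all $x>R$, we have $\mathsf g-\Id=b_0+b_1+b_2$, where the $b_i$ are real symmetric, $|b_i(x)|\to0$ as $x\to\infty$, and
\begin{itemize}
\item[\it i.] $b_0$ extends to a bounded analytic $L^\infty(\Omega)$-valued function in $\mathbb L_\ell$;
\item[\it ii.] $b_1$ is an $L^\infty(\Omega)$-valued $C^p$ function with $|\partial_x^pb_1(x)|=O(1/x)$, for some $p\geq1$;
\item[\it iii.] $|b_2(x)|=O(1/x)$.
\end{itemize}

\begin{theorem}\label{T1}
Under the condition $(\mathrm A_\ell)$ the following assertions hold.
\begin{enumerate}
\item The singular continuous spectrum of $\Delta$ is contained in $\Sigma_\ell$.
\item Each compact subset of $\R\setminus\Sigma_\ell$ contains only finitely many eigenvalues of $\Delta$, and their multiplicities are finite.
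\item If {\it ii} and {\it iii} hold with $o(1/x)$, then every eigenfunction $u$ with eigenvalue outside $\Sigma_\ell$ satisfies $e^{\delta x}u\in L^2(\G)$ for some $\delta>0$.
\end{enumerate}
In particular, if $(\mathrm A_\ell)$ holds for every $\ell$, then $\Delta$ has no singular continuous spectrum, and the thresholds are the only possible finite accumulation points of its eigenvalues.
\end{theorem}

The last statement applies whenever $\mathsf g\to\Id$ on the real axis and $\mathsf g$ is bounded and analytic in a region $|\Im z|<W(\Re z)$ with $W(x)/\log x\to\infty$. The assumptions of \cite[Theorem~2.1]{K1} correspond to a linear $W$. The statement also applies, with no analyticity, whenever $\mathsf g\to\Id$ and $\partial_x^p(\mathsf g-\Id)=O(1/x)$ for a single $p\geq0$. For example, we may take $\varkappa(x,y)=(x,e^{f(x)}y)$, where for large $x$
$$
f(x)=\frac{\sin(x/\log x)}{\log\log x}+\frac{\sin x^{\gamma}}{\log x}+\frac{q(x)}{x},\qquad 0<\gamma<1,
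$$
and $q$ is any smooth real function with $q$ and $q'$ bounded.

Ends of the same form show that Theorem~\ref{T1} is sharp. Fix a domain $\G_0$ with smooth boundary such that, in Cartesian coordinates, $\G_0\cap\{x>0\}=\Pi$ and $\G_0\setminus\Pi$ is bounded. Fix a smooth function $\chi$ with $\chi(x)=0$ for $x\leq1$ and $\chi(x)=1$ for $x\geq2$. Let $\G_f$ be the image of $\G_0$ under $\varkappa(x,y)=(x,e^{\chi(x)f(x)}y)$.

\begin{theorem}\label{T2}
Let $I\subset(\nu_1,\nu_2)$ be an open interval, and let $k_I=\sqrt{\sup I-\nu_1}$. There is an interval $I_0\subset I$ of positive length with the following properties.
\begin{enumerate}
\item Let $h$ be positive and nondecreasing, with $h(x)\to\infty$. There is an entire function $f$, real on $\R$, satisfying
\begin{equation}\label{fbound}
|f(x+i\theta)|\leq C\,\frac{h(x)}{x}\,e^{2k_I|\theta|},\qquad x\geq8,\quad|\theta|\leq\sqrt x,
\end{equation}
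such that the Dirichlet Laplacian in $\G_f$ has singular continuous spectrum in $I_0$, and its eigenvalues are dense in $I_0$.
\item Let $W$ be positive and nondecreasing, with $W(x)=o(x)$. There are an entire function $f$, real on $\R$, and a function $F\in L^2(\G_f)$ vanishing in the end, such that $f(z),f'(z)\to0$ as $\Re z\to\infty$ in the region $|\Im z|\leq W(\Re z)$, but $\mu\mapsto((\Delta-\mu)^{-1}F,F)$ has no meromorphic continuation across any point of $I_0$.
\end{enumerate}
\end{theorem}

If $h(x)=\log(x+2)$ and $2k_I\ell<1$, then \eqref{fbound} implies $(\mathrm A_\ell)$ with $b_1=b_2=0$. Hence every open subinterval of $\Sigma_\ell\cap(\nu_1,\nu_2)$ can carry singular continuous spectrum and accumulating eigenvalues. Since $\nu_2-\nu_1$ is large for small $\Omega$, the length $(2\ell)^{-2}$ cannot be decreased for any $\ell$. We prove this at the first threshold only, and do not decide which intervals above the higher thresholds can carry such spectrum.

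By \eqref{fbound} and the Cauchy estimates, the rate $1/x$ cannot be replaced by $h(x)/x$ in {\it iii}, or in {\it ii} for any $p$. Finally, the function $F$ in Theorem~\ref{T2}.2 is a partial analytic vector in the sense of \cite{K1}. So the continuation asserted in \cite[Theorem~2.1]{K1} fails in general as soon as the sector is replaced by a region of sublinear width.

\section{Reduction to the open channels}\label{s3}

In this section we describe slowly growing solutions in a slightly deformed cylinder by a finite system of ordinary differential equations.

Fix a real $\mu_0$ that is not a threshold. Let $\Phi_1,\dots,\Phi_d$ be a maximal orthonormal system of real eigenfunctions of $\Delta_\Omega$ with eigenvalues $\tilde\nu_m<\mu_0$. For $\mu$ near $\mu_0$ put $k_m(\mu)=\sqrt{\mu-\tilde\nu_m}$ and $K(\mu)=\diag\{k_1,\dots,k_d\}$. Take $\delta\in(0,1]$ with $4\delta^2<\nu_j-\mu_0$ for all $\nu_j>\mu_0$. Take a real even $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi=1$ and $\int\varphi(x)e^{ik_m(\mu_0)x}dx\neq0$ for all $m$. Define
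$$
\Lambda_xu=(v(x),v'(x))\in\C^{2d},\qquad v_m(x)=\int_{\R\times\Omega}\varphi(t-x)\Phi_m(y)u(t,y)\,dt\,dy.
$$

Let $\mathfrak B_\epsilon$ be the open ball of radius $\epsilon$ in the $L^\infty$ space of complex symmetric matrix functions on $\R\times\Omega$. Let $\mathcal D_\epsilon=\{|\mu-\mu_0|<\epsilon\}$ and $\tau_xb=b(x+\cdot,\cdot)$. For $b\in\mathfrak B_\epsilon$ we consider, in the weak sense, the operator
$$
P(b,\mu)=-\nabla\cdot\sqrt{\det(\Id+b)}\,(\Id+b)^{-1}\nabla-\mu\sqrt{\det(\Id+b)}.
$$
For a weight $\w(x)$ let $H^1_\w=\w^{-1}H^1_0(\R\times\Omega)$ and $H^{-1}_\w=\w^{-1}H^{-1}(\R\times\Omega)$.

\begin{lemma}\label{iso}
For small $\epsilon$ and $(b,\mu)\in\mathfrak B_\epsilon\times\mathcal D_\epsilon$ the operators
\begin{align*}
P(b,\mu)&:H^1_\w\to H^{-1}_\w,&&\w=e^{\delta x},\\
(P(b,\mu),\Lambda_0)&:H^1_\w\to H^{-1}_\w\times\C^{2d},&&\w=1/\cosh(\sigma x),\quad\sigma\in\{\delta,2\delta\},
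\end{align*}
are isomorphisms. Their inverses are uniformly bounded and analytic in $(b,\mu)$.
\end{lemma}

\begin{proof}
The operators are analytic in $(b,\mu)$, so it suffices to consider $(0,\mu_0)$, where the variables separate. On functions orthogonal to all the $\Phi_m$, the form of $\w P\w^{-1}$ has real part
$$
\|\nabla v\|^2-\mu_0\|v\|^2-\|(\w'/\w)v\|^2\geq c\|v;H^1\|^2,
$$
and the Lax--Milgram lemma applies. On each $\Phi_m$ we must solve $-v''-k_m^2v=g_0+g_1'$ with $\w g_0,\w g_1\in L^2(\R)$. We use variation of constants, integrating from $+\infty$ for the first weight and from $0$ for the others. This gives a bounded right inverse, because $\w(x)/\w(t)\leq2e^{-\delta|x-t|}$ on the range of integration. The kernel is trivial for the first weight. For the others it is spanned by $e^{\pm ik_mx}\Phi_m$, and $\Lambda_0$ maps this span bijectively onto $\C^{2d}$.
\end{proof}

Let $\mathcal S(b,\mu)$ be the kernel of $P(b,\mu)$ in $H^1_{1/\cosh\delta x}$. By translation, each $\Lambda_x:\mathcal S(b,\mu)\to\C^{2d}$ is bijective. Suppose that $u\in\mathcal S(b,\mu)$, $\tilde u\in\mathcal S(\tilde b,\mu)$, and $\Lambda_0u=\Lambda_0\tilde u$. Then $P(b,\mu)(u-\tilde u)=(P(\tilde b,\mu)-P(b,\mu))\tilde u$. Applying the lemma to $\tilde u$ with $\sigma=\delta$, and to $u-\tilde u$ with $\sigma=2\delta$, we get
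\begin{equation}\label{local}
\|u-\tilde u;H^1((-1,1)\times\Omega)\|\leq C|\Lambda_0u|\sup_xe^{-\delta|x|}|b(x)-\tilde b(x)|.
\end{equation}

We call a matrix function $\mathcal F(b,\mu)$ \emph{quasi-local} if, for some $\epsilon$, it is bounded and analytic on $\mathfrak B_\epsilon\times\mathcal D_\epsilon$, the function $x\mapsto\mathcal F(\tau_xb,\mu)$ is continuous, and
$$
|\mathcal F(b,\mu)-\mathcal F(\tilde b,\mu)|\leq C\sup_x\langle x\rangle^{-2}|b(x)-\tilde b(x)|,\qquad\langle x\rangle=(1+x^2)^{1/2}.
$$
An analytic function of $\mu$ and of finitely many quasi-local functions, defined near their values at $(0,\mu_0)$, is again quasi-local. By \eqref{local}, the matrix $\mathcal A_0(b,\mu)$ taking $\Lambda_0u$ to $\partial_x\Lambda_xu|_{x=0}$ is quasi-local, and
\begin{equation}\label{ode0}
\partial_x\Lambda_xu=\mathcal A_0(\tau_xb,\mu)\Lambda_xu,\qquad u\in\mathcal S(b,\mu).
\end{equation}

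\begin{proposition}\label{red}
There are quasi-local matrices $\mathcal T$, $\mathcal T^{-1}$, and $\mathcal A$ such that the substitution $a=\mathcal T(\tau_xb,\mu)\Lambda_xu$ turns \eqref{ode0} into $a'=\mathcal A(\tau_xb,\mu)a$. Moreover, $\mathcal A(0,\mu)=\diag\{iK,-iK\}$, and for real $b$ and $\mu$ this system conserves $|a^+|^2-|a^-|^2$, where $a=(a^+,a^-)\in\C^d\times\C^d$.
\end{proposition}

\begin{proof}
Let $\tilde\partial u$ be the $x$-component of $\sqrt{\det(\Id+b)}(\Id+b)^{-1}\nabla u$. Define an antisymmetric matrix $\mathcal J(b,\mu)$ by
$$
\frac1{2i}\int\varphi(x)\,(v\,\tilde\partial u-u\,\tilde\partial v)\,dx\,dy=(\Lambda_0v)^\top\mathcal J\Lambda_0u,\qquad u,v\in\mathcal S(b,\mu).
$$
Two translates of $\varphi$ differ by the derivative of a compactly supported function. So, by the equations for $u$ and $v$, the integral does not change when $\varphi$ is translated. Thus $(\Lambda_xv)^\top\mathcal J(\tau_xb,\mu)\Lambda_xu$ is constant, and $\mathcal J'=-\mathcal A_0^\top\mathcal J-\mathcal J\mathcal A_0$ along $\tau_xb$. By \eqref{local} the matrix $\mathcal J$ is quasi-local. For real arguments it is purely imaginary, hence Hermitian.

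For $u\in\mathcal S(0,\mu)$ let $T_0(\mu)$ take $\Lambda_0u$ to the coordinates of $u$ in the basis $k_m^{-1/2}e^{\pm ik_mx}\Phi_m$. Then $\mathcal J(0,\mu)=T_0^*\diag\{\Id,-\Id\}T_0$ for real $\mu$. Put
$$
\mathcal T=T_0(\mu)\bigl(\mathcal J(0,\mu)^{-1}\mathcal J(b,\mu)\bigr)^{1/2}.
$$
For real arguments the square root is symmetric with respect to the form $\mathcal J(0,\mu)$. Hence $\mathcal J=\mathcal T^*\diag\{\Id,-\Id\}\mathcal T$, which gives the conservation law. The new matrix $\mathcal A=(\mathcal T'+\mathcal T\mathcal A_0)\mathcal T^{-1}$ is an analytic function of $\mathcal J$, $\mathcal A_0$, and $\mu$. It is therefore quasi-local, and its value at $b=0$ follows from the choice of $T_0$.
\end{proof}

We return to $\G$. Let $b=\mathsf g-\Id$ for $x>R$ and $b=0$ otherwise, so that $\|b\|_\infty$ is small for large $R$. A solution of $(\Delta-\mu)u=0$ is called \emph{tempered} if $e^{-\delta x}u\in H^1_0(\G)$. For such $u$ the distribution $P(b,\mu)(\chi(x-R)u)$ is supported in $R+1\leq x\leq R+2$. By Caccioppoli's inequality its $H^{-1}$ norm is at most $C\|e^{-\delta x}u\|$. Applying the inverse of the first operator in Lemma~\ref{iso} to it, we obtain a decomposition, linear in $u$,
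\begin{equation}\label{dec}
\chi(x-R)u=u^\circ+u^\bullet,\qquad u^\circ\in\mathcal S(b,\mu),\qquad\|e^{\delta x}u^\bullet;H^1\|\leq C\|e^{-\delta x}u;L^2(\G)\|.
\end{equation}

\section{Separation of outgoing and incoming waves}\label{s4}

In this section we show that, in suitable variables, the coupling of $a^+$ and $a^-$ is $O(1/x)$, however slowly $b$ decays.

\begin{proposition}\label{nf}
Assume $(\mathrm A_\ell)$, and let $\mu_0\notin\Sigma_\ell$, $\mu_0>\nu_1$. If $R$ is large, then there is a disc $\mathcal D$ centered at $\mu_0$ such that, for real $\mu\in\mathcal D$, a substitution $a=Z(x,\mu)\Lambda_xu$ turns \eqref{ode0} into
\begin{equation}\label{ode}
a'=\begin{pmatrix}iK_+&B\\B^*&-iK_-\end{pmatrix}a.
\end{equation}
The matrices $Z^{\pm1}$, $K_\pm$, and $B$ are bounded in $(x,\mu)$ and analytic in $\mu\in\mathcal D$. The matrices $K_\pm$ are Hermitian for real $\mu$, and
\begin{equation}\label{est}
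\Im K_\pm(x,\mu)\geq c\,\Im\mu\quad(\Im\mu\geq0),\qquad\sup_{\mu\in\mathcal D}|B(x,\mu)|=O(1/x)\quad(x\to+\infty),
\end{equation}
with $c>0$. If {\it ii} and {\it iii} hold with $o(1/x)$, then $B=o(1/x)$.
\end{proposition}

\begin{proof}
\emph{Step one: a filtered Riccati equation.} Write $K_0=K(\mu_0)$ and $k_m=k_m(\mu_0)$. Since $\mu_0\notin\Sigma_\ell$, we can choose $\ell'\in(0,\ell)$ and $\xi$ with
$$
1/\ell'<\xi<2\min_mk_m.
$$
Take $\psi$ whose Fourier transform $\int e^{-i\omega x}\psi(x)\,dx$ belongs to $C_c^\infty(\xi,\infty)$ and equals $1$ at all the points $\omega=k_m+k_{m'}$. Then $\psi$ is entire, and
\begin{equation}\label{psi}
|\psi(t+i\theta)|\leq C\langle t\rangle^{-3}e^{-\xi\theta},\qquad\theta\geq0.
\end{equation}
For these $\omega$ the function
$$
\gamma_\omega(x)=e^{i\omega x}\Bigl(\mathbf 1_{x>0}-\int_{-\infty}^xe^{-i\omega t}\psi(t)\,dt\Bigr)
$$
decays rapidly at $\pm\infty$, and $(\partial_x-i\omega)\gamma_\omega*g=g-\psi*g$. Let $\Gamma$ act on $d\times d$ matrix functions by convolving the entry $(m,m')$ with $\gamma_{k_m+k_{m'}}$.

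For the moment let $(b,\mu)\in\mathfrak B_\epsilon\times\mathcal D_\epsilon$ be arbitrary. Denote by $A_{ij}(x)$ the blocks of $A=\mathcal A(\tau_xb,\mu)$, and by $\hat A_{ij}=O(\epsilon)$ those of $A-\mathcal A(0,\mu_0)$. Consider the equation
$$
X=\Gamma N,\qquad N=\hat A_{12}+\hat A_{11}X-X\hat A_{22}-X\hat A_{21}X.
$$
The operator $\Gamma$ is bounded in each of the norms $\sup|X|$ and $\sup\langle x\rangle^{-2}|X|$. So for small $\epsilon$ the map $X\mapsto\Gamma N$ preserves the set of continuous functions with $\sup|X|\leq1/2$, and contracts it in both norms. The fixed point is a uniform limit of iterates analytic in $(b,\mu)$. By uniqueness it commutes with translations of $b$. In the weighted norm $A$ is a Lipschitz function of $b$, and hence so is $X$. It follows that $X(x)=\mathcal X(\tau_xb,\mu)$ and $N(x)=\mathcal N(\tau_xb,\mu)$, where $\mathcal X$ and $\mathcal N$ are quasi-local and vanish for $b=0$. Furthermore, $X'=i(K_0X+XK_0)+N-\psi*N$, that is,
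\begin{equation}\label{ric}
A_{12}+A_{11}X-XA_{22}-XA_{21}X-X'=\psi*N.
\end{equation}
In particular $X$ and $X'$ are $O(\|b\|_\infty)$.

\emph{Step two: the substitution.} Fix $\epsilon$ and return to the real $b$ defined by $\mathsf g$. Put $X^\sharp(x,\mu)=X(x,\bar\mu)^*$ and
$$
S=\begin{pmatrix}\Id&X\\X^\sharp&\Id\end{pmatrix}\diag\bigl\{(\Id-XX^\sharp)^{-1/2},(\Id-X^\sharp X)^{-1/2}\bigr\},\qquad Z=S^{-1}\mathcal T(\tau_xb,\mu).
$$
For real $\mu$ the matrix $S$ preserves $|a^+|^2-|a^-|^2$. Therefore $S^{-1}(AS-S')$ has the form \eqref{ode} with Hermitian $K_\pm$. By \eqref{ric}, its upper right block is
$$
B=(\Id-XX^\sharp)^{-1/2}(\psi*N)(\Id-X^\sharp X)^{-1/2},\qquad\mu\in\mathcal D_\epsilon.
$$
We have $K_\pm-K=O(\|b\|_\infty)$ in $\mathcal D_\epsilon$, so $\partial_\mu(K_\pm-K)=O(\|b\|_\infty)$ in $\mathcal D=\mathcal D_{\epsilon/2}$. Since $\Im K(\mu)\geq2c\,\Im\mu$ for $\Im\mu\geq0$, the first estimate in \eqref{est} holds for large $R$.

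\emph{Step three: the estimate of $\psi*N$.} Vitali's theorem, applied to $\zeta\mapsto b_0(x+\zeta\log x)$ as $x\to\infty$, shows that $b_0(z)\to0$ at infinity in $\mathbb L_{\ell''}$ for every $\ell''<\ell$. We extend $b_1$ by
$$
b_1(x+i\theta)=\sum_{q<p}\partial_x^qb_1(x)\frac{(i\theta)^q}{q!},\qquad\text{so that}\qquad
\bar\partial b_1(x+i\theta)=\partial_x^pb_1(x)\frac{(i\theta)^{p-1}}{2(p-1)!}.
$$
The Landau--Kolmogorov inequalities on $[x,\infty)$ give $|\partial_x^qb_1(x)|=O(x^{-q/p})$. So this extension also tends to zero in $\mathbb L_{\ell''}$.

For large $L$ let $Q=\{z:|\Re z-L|\leq L/4,\ -\ell'\log L\leq\Im z\leq0\}$. For $z\in Q$ put
$$
b^z(t)=\mathbf 1_{|t|\leq L/4}\,(b_0+b_1)(z+t),\qquad N_L(z)=\mathcal N(b^z,\mu).
$$
The map $z\mapsto b^z$ is $C^1$ with values in $\mathfrak B_{\epsilon/2}$. Let $\omega_L=\sup_{t\geq L/2}(|\partial_t^pb_1(t)|+|b_2(t)|)$. Since $\mathcal N$ is quasi-local, $N_L$ is bounded, and
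$$
|\bar\partial N_L(z)|\leq C|\Im z|^{p-1}\omega_L\quad(z\in Q),\qquad|N(x)-N_L(x)|\leq C(\omega_L+L^{-2})\quad(x\in Q\cap\R).
$$
Hence, up to $O(\omega_L+L^{-2})$, the value $\psi*N(L)$ is the integral of $\psi(L-z)N_L(z)$ over the top side of $Q$. We apply Stokes' formula in $Q$ and use \eqref{psi}. The bottom side contributes $O(L^{-\xi\ell'})$, the vertical sides $O(L^{-2})$, and the area integral $O(\omega_L)$. Thus, uniformly in $\mu\in\mathcal D$,
$$
|B(L,\mu)|\leq C\bigl(\omega_L+L^{-2}+L^{-\xi\ell'}\bigr).
$$
Since $\xi\ell'>1$, the proof is complete.
\end{proof}

\section{Localization of the singular spectrum}\label{s5}

In this section we prove Theorem~\ref{T1}. We begin with two lemmas, under the assumptions of Proposition~\ref{nf}.

Let $2r$ be the radius of $\mathcal D$, and let $I=[\mu_0-r/2,\mu_0+r/2]$. For real $\mu$ the nonzero solutions of \eqref{ode} satisfy
\begin{equation}\label{dist}
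|(\log|a|)'|\leq|B|\leq C/x,\qquad x\geq1.
\end{equation}
So $|a(x)|\asymp|a(L)|$ on $[L,2L]$. From now on $L$ runs through the large powers of $2$. We divide $I$ into $n_0L$ equal intervals $I_{L,i}$, where the integer $n_0$ is fixed in Lemma~\ref{dos}. Let $\gamma_{L,i}$ be the supremum of $\bigl|\log|a(2L)|-\log|a(L)|\bigr|$ over all $\mu\in I_{L,i}$ and all nonzero solutions of \eqref{ode}.

\begin{lemma}\label{sieve}
We have $\sum_i\gamma_{L,i}^2\leq C$ uniformly in $L$. Only for finitely many $\mu\in I$ does \eqref{ode} have a nonzero solution with $|a(L)|=O(L^{-1/8})$.
\end{lemma}

\begin{proof}
Let $U_\pm'=\pm iK_\pm U_\pm$ and $U_\pm(L)=\Id$. These matrices are unitary for real $\mu$. Put
$$
V(x,\mu)=\int_L^xU_+^{-1}BU_-\,dt,\qquad L\leq x\leq2L.
$$
For real $\mu$ the squared Hilbert--Schmidt norm of $V$ equals
$$
2\Re\iint_{L<t<s<x}\operatorname{tr}\bigl[B(s,\bar\mu)^*\,U_+(s)U_+(t)^{-1}B(t,\mu)\,U_-(t)U_-(s)^{-1}\bigr]\,dt\,ds.
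$$
The integrand is analytic in $\mu$. By \eqref{est} it is $O(L^{-2}e^{-c(s-t)\Im\mu})$ for $\Im\mu\geq0$. Multiply it by $r^2-(\mu-\mu_0)^2$ and integrate over $[\mu_0-r,\mu_0+r]$. We move the contour to the upper semicircle, where this factor has modulus $2r\Im\mu$, and get $O(L^{-2}\langle s-t\rangle^{-2})$. Hence
\begin{equation}\label{V}
\int_I|V(x,\mu)|^2\,d\mu\leq C/L.
\end{equation}
The same argument applies with $\partial_\mu B$ in place of $B$. Let $G_\pm=\pm iU_\pm^{-1}(\partial_\mu K_\pm)U_\pm$. These matrices are bounded for $\mu\in I$, and $\partial_\mu U_\pm(x)=U_\pm(x)\int_L^xG_\pm\,ds$. Therefore
$$
\partial_\mu V(x)=\int_L^xU_+^{-1}(\partial_\mu B)U_-\,dt+\int_L^x\bigl[(V(x)-V(s))G_-(s)-G_+(s)(V(x)-V(s))\bigr]ds,
$$
and $\int_I|\partial_\mu V|^2d\mu\leq CL$. As in Gallagher's proof of the large sieve \cite{Ga}, we combine this with \eqref{V} and the Sobolev inequality on each $I_{L,i}$:
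\begin{equation}\label{V2}
\sum_i\sup_{\mu\in I_{L,i}}|V(x,\mu)|^2\leq C\int_I\bigl(L|V|^2+L^{-1}|\partial_\mu V|^2\bigr)d\mu\leq C.
\end{equation}
For a nonzero solution put $e^\pm=U_\pm^{-1}a^\pm/|a|$. Then $|\partial_xe^\pm|\leq C/L$ and $(\log|a|)'=2\Re\langle(\partial_xV)e^-,e^+\rangle$. Integration by parts gives
$$
\bigl|\log|a(2L)|-\log|a(L)|\bigr|\leq C|V(2L,\mu)|+\frac CL\int_L^{2L}|V(x,\mu)|\,dx.
$$
The first assertion now follows from \eqref{V2} and Minkowski's inequality.

Suppose that $N$ distinct points admit solutions as in the second assertion. For large $L$ they lie in distinct intervals $I_{L,i}$, and the sum of the corresponding $\gamma_{L,i}$ is at most $C\sqrt N$. Summing over $L<2^s$, we get $\frac18Ns\log2\leq C\sqrt N\,s+O(1)$ as $s\to\infty$. This bounds $N$.
\end{proof}

\begin{lemma}\label{dos}
Let $\rho$ be the spectral measure of $F\in L^2(\G)$. For $\rho$-almost every $\mu\in I$ there is a nonzero tempered solution $u_\mu$, measurable in $\mu$, such that $a_\mu(x)=Z(x,\mu)\Lambda_xu_\mu^\circ$ satisfies
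\begin{equation}\label{mass}
\int_{I_{L,i}}|a_\mu(L)|^2\,d\rho(\mu)\leq C/L\qquad\text{for all }L\text{ and }i.
\end{equation}
\end{lemma}

\begin{proof}
We use the usual construction of generalized eigenfunctions \cite{Be}. The weight $\w=e^{-\delta x}$ is in $L^2(\G)$, and the kernel of $e^{-\Delta}$ is dominated by the Gaussian kernel. Hence $\w e^{-\Delta}$ is a Hilbert--Schmidt operator. Also $\|\w v;H^1\|\leq C(\|\w\Delta v\|+\|\w v\|)$ on the domain of $\Delta$. So the isometry $\phi\mapsto\phi(\Delta)F$ from $L^2(I,\rho)$ to $L^2(\G)$ is Hilbert--Schmidt as an operator into $\w^{-1}H_0^1(\G)$. It therefore has the form
$$
\phi(\Delta)F=\int_I\phi(\mu)u_\mu\,d\rho(\mu),\qquad\int_I\|\w u_\mu;H^1_0\|^2d\rho<\infty.
$$
Injectivity gives $u_\mu\neq0$ almost everywhere. Pairing with a countable dense family of test functions gives $(\Delta-\mu)u_\mu=0$ almost everywhere. By duality, for $G\in L^2(\G)$ with bounded support,
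\begin{equation}\label{bessel}
\int_I|(u_\mu,G)|^2d\rho\leq\|G\|^2.
\end{equation}

Fix $\mu_*\in I_{L,i}$. Let $Y(x)$ take the value at $x$ of a solution of \eqref{ode0} with $\mu=\mu_*$ to its value at $L$. By \eqref{dist}, $Y$ is uniformly bounded on $[L,2L]$, and
$$
|\partial_x(Y(x)\Lambda_xu_\mu^\circ)|\leq C|\mu-\mu_*|\,|\Lambda_Lu_\mu^\circ|.
$$
We fix $n_0$ so large that the right hand side is at most $|\Lambda_Lu^\circ_\mu|/(2L)$ for $\mu\in I_{L,i}$. Then, by \eqref{dec},
$$
L|\Lambda_Lu_\mu^\circ|\leq2\Bigl|\int_L^{2L}Y(x)\Lambda_xu_\mu\,dx\Bigr|+C\|\w u_\mu\|.
$$
Each component of the integral is $(u_\mu,G)$, where $G$ is independent of $\mu$, uniformly bounded, and supported in $L-1\leq x\leq2L+1$. Thus $\|G\|^2\leq CL$, and \eqref{mass} follows from \eqref{bessel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
It suffices to work in a small interval $I$ around a point $\mu_0\notin\Sigma_\ell$. If a tempered solution has $u^\circ=0$, then by \eqref{dec} it is an eigenfunction, and $\|e^{\delta x}u;H^1\|\leq C\|u;L^2\|$ uniformly in $\mu\in I$. The embedding of $e^{-\delta x}H^1_0(\G)$ into $L^2(\G)$ is compact. Hence all such solutions with $\mu\in I$ span a finite-dimensional space. If $\mu_0<\nu_1$, then $d=0$ and every tempered solution is of this kind. The construction of $u_\mu$ above still applies, so the spectrum in $I$ is discrete and all three assertions hold there. Let $\mu_0>\nu_1$.

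{\it 2.} If $u$ is an eigenfunction, then $a=Z\Lambda_xu^\circ$ is in $L^2(\R_+)$. By \eqref{dist}, $|a(L)|=O(L^{-1/2})$. By Lemma~\ref{sieve} this can happen with $u^\circ\neq0$ only for finitely many $\mu$. The multiplicities are finite, because $u\mapsto u^\circ$ has a finite-dimensional kernel and rank at most $2d$.

{\it 3.} If $B=o(1/x)$, then \eqref{dist} shows that no nonzero solution of \eqref{ode} is $O(L^{-1/2})$. So every eigenfunction has $u^\circ=0$.

{\it 1.} Let $\rho$ and $a_\mu$ be as in Lemma~\ref{dos}. Let $E_L$ be the union of the intervals $I_{L,i}$ with $\gamma_{L,i}>L^{-1/4}$. By Lemma~\ref{sieve} there are at most $CL^{1/2}$ of them. So \eqref{mass} gives
$$
\sum_LL^{1/4}\int_{E_L}|a_\mu(L)|^2d\rho<\infty.
$$
Thus, for almost every $\mu$, we have $|a_\mu(L)|\leq C_\mu L^{-1/8}$ for all $L$ with $\mu\in E_L$. We discard the finitely many $\mu$ with $a_\mu\equiv0$.

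Suppose that $\mu$ lies in infinitely many $E_L$. Given $L$, let $L'\geq L$ be the first scale with $\mu\in E_{L'}$. Since $\sum_LL^{-1/4}<\infty$, we have $|a_\mu(L)|\leq C|a_\mu(L')|\leq CC_\mu L^{-1/8}$. By Lemma~\ref{sieve} there are only finitely many such $\mu$.

If $\mu$ lies in finitely many $E_L$, then $|a_\mu(L)|$ has a positive limit. By \eqref{mass} and Fatou's lemma,
$$
\int_{I'}\liminf_L|a_\mu(L)|^2\,d\rho\leq C|I'|
$$
for every interval $I'\subset I$. Hence $\rho$ is absolutely continuous on the set of these $\mu$. So the singular part of $\rho$ in $I$ is carried by a finite set.

The last statement of the theorem follows because $\bigcap_\ell\Sigma_\ell=\{\nu_1,\nu_2,\dots\}$.
\end{proof}

\section{Waves in a corrugated end}\label{s6}

In this section we derive a scalar equation for waves in $\G_f$ with $\mu\in(\nu_1,\nu_2)$, and compute the effect of one portion of corrugation.

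We write $f$ for $\chi f$ on the real axis. Put $k=\sqrt{\mu-\nu_1}$, $\Phi=\Phi_1$, and $D=y\cdot\nabla_y+n/2$. The unitary map $u\mapsto w=e^{nf/2}u\circ\varkappa$ takes the Dirichlet Laplacian in $\G_f$ to the operator $\Delta_f$ in $L^2(\G_0)$ with the form
$$
\int_{\G_0}\bigl(|\partial_xw-f'Dw|^2+e^{-2f}|\nabla_yw|^2\bigr)\,dx\,dy,\qquad w\in H^1_0(\G_0).
$$
Its resolvent depends continuously on $f$ in the norm $\|f\|_{C^1}=\sup(|f|+|f'|)$.

Let $I$ be the interval in Theorem~\ref{T2}. Choose $\mu_0\in I$ that is not an eigenvalue of $\Delta_0$. We use a classical fact on domains with cylindrical ends \cite{KMR,NP}. For $0<|\sigma|\leq\delta$ the operator
$$
\Delta_0-\mu_0:e^{\sigma x}H_0^1(\G_0)\to e^{\sigma x}H^{-1}(\G_0)
$$
is Fredholm, and as $\sigma$ crosses zero its index increases by $2$, the number of waves $e^{\pm ikx}\Phi$. The operators for $\sigma$ and $-\sigma$ are mutually adjoint, and they are injective for $\sigma<0$. So for $\sigma>0$ the operator is surjective, and its kernel is spanned by one real function $w_0$. By unique continuation there is a real $F\in L^2(\G_0)$, vanishing in $\Pi$, with $(w_0,F)=1$.

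It follows that $w\mapsto((\Delta_f-\mu)w,(w,F))$ is an isomorphism for $\sigma=\delta/4$ and $\sigma=\delta$, provided that $\|f\|_{C^1}$ is small and $\mu$ lies in a small closed interval $I_0\subset I$ centered at $\mu_0$. Let $w=w(f,\mu)$ be the unique tempered solution with $(w,F)=1$. It is real and continuous in $(f,\mu)$. As in \eqref{local},
\begin{equation}\label{loc2}
\|e^{-\delta x}(w(f,\mu)-w(\tilde f,\mu));H^1\|\leq C\sup_xe^{-3\delta x/4}\bigl(|f-\tilde f|+|f'-\tilde f'|\bigr).
\end{equation}
Let $\rho_f$ be the spectral measure of $F$ for $\Delta_f$. It is weakly continuous in $f$. If $w(f,\mu)\in H^1$, then $\mu$ is a simple eigenvalue and $\rho_f(\{\mu\})=\|w(f,\mu)\|^{-2}$.

\begin{lemma}\label{amp}
Let $\varepsilon(x)=e^{-\delta x/2}+\sup_te^{-\delta|t-x|}(|f(t)|+|f'(t)|)$. If $\|f\|_{C^1}$ and $I_0$ are small, then there is a continuous complex function $a(x)=a(f,\mu;x)$ such that, for $x\geq x_0$,
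\begin{gather}
\|w-\Re(a(x)e^{ikt})\Phi;H^1(\{x<t<x+1\})\|\leq C\varepsilon(x)|a(x)|,\qquad|a(x)|\geq ce^{-\delta x/8},\label{a1}\\
a'=\frac{i\nu_1}kf\,(a+\bar ae^{-2ikx})+ra,\qquad\int_x^{x+1}|r|\,dt\leq C\varepsilon(x)^2.\label{a2}
\end{gather}
The constants and $x_0$ are independent of $f$ and $\mu$.
\end{lemma}

\begin{proof}
We apply Section~\ref{s3} with $R=0$ to $u=e^{-nf/2}w$. Here $|b|\leq C(|f|+|f'|)$. The vector $\Lambda_0u^\circ$ is continuous in $(f,\mu)$, and it is nonzero at $(0,\mu_0)$ because $\mu_0$ is not an eigenvalue. The matrix $\mathcal A$ differs from a skew-Hermitian one by $O(\|b\|_\infty)$. Hence $|\Lambda_xu^\circ|\geq ce^{-\delta x/8}$. Now use \eqref{local} for $\tau_xb$ and $0$, together with \eqref{dec}. This gives \eqref{a1} with $a(x)$ replaced by a number $\alpha$ with $|\alpha|\asymp|\Lambda_xu^\circ|$.

Put $v=(w,\Phi)_\Omega$ and $q=(\partial_xw-f'Dw,\Phi)_\Omega$. Testing the equation on multiples of $\Phi$, we find
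$$
v'=q+f'(Dw,\Phi)_\Omega,\qquad q'=(\nu_1e^{-2f}-\mu)v-f'(\partial_xw-f'Dw,D\Phi)_\Omega.
$$
Since $(D\Phi,\Phi)_\Omega=0$, we have $v'=q$ and $q'=-(k^2+2\nu_1f)v$ up to errors $O(\varepsilon(x)^2|\alpha|)$ in $L^1(x,x+1)$. Define $a=e^{-ikx}(v-iq/k)$. Both $a-\alpha$ and $a'$ are $O(\varepsilon(x)|\alpha|)$ in $L^1(x,x+1)$. So $a=\alpha(1+O(\varepsilon(x)))$ on $[x,x+1]$, and \eqref{a1} and \eqref{a2} follow.
\end{proof}

Let $L_s=4^s$ and $\Theta_s(z)=(\pi L_s)^{-1/2}\int_{2L_s}^{3L_s}e^{-(z-t)^2/L_s}dt$. Then
\begin{equation}\label{Theta}
|\Theta_s(x+i\theta)|\leq\exp\bigl((\theta^2-d_s(x)^2)/L_s\bigr),\qquad d_s(x)=\operatorname{dist}(x,[2L_s,3L_s]).
\end{equation}
A \emph{block} with \emph{terms} $(k_m,\beta_m)$, where now $k_m>0$, $\nu_1+k_m^2\in I_0$, and $\beta_m\in\C$, is a finite sum
$$
f_s(z)=\frac{\Theta_s(z)}{i\nu_1L_s}\sum_mk_m\bigl(\beta_me^{2ik_mz}-\bar\beta_me^{-2ik_mz}\bigr).
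$$
Its \emph{size} is $\sum|\beta_m|$. A \emph{profile} is a sum $f=\sum_{s\geq s_0}f_s$ in which $f_s$ has size at most $s$. Profiles are entire and real on $\R$. We fix $s_0$ so large that $L_{s_0}\geq x_0$ and Lemma~\ref{amp} applies to all profiles.

On $[L_s,L_{s+1}]$ the sum of the blocks other than $f_s$ is $O(e^{-cL_s})$. If $f_s$ has size $A$, then $\varepsilon\leq C(A/L_s+e^{-cL_s})$ on this interval. Also $\varepsilon(L_s)\leq Ce^{-cL_s}$.

Suppose that two profiles have the same blocks of index less than $s$. By \eqref{Theta} and $\delta\leq1$, the right hand side of \eqref{loc2} is $O(e^{-5\delta L_s/4})$. Together with \eqref{a1} this gives
\begin{equation}\label{causal}
\|w(f,\mu)-w(\tilde f,\mu);H^1(\{x<L_s+1\})\|\leq Ce^{-\delta L_s/4},\qquad\frac{a(\tilde f,\mu;L_s)}{a(f,\mu;L_s)}=1+O(e^{-cL_s}).
\end{equation}

\begin{lemma}\label{block}
Let $f_s$ have size at most $A$ and contain a term $(k_*,\beta)$, possibly with $\beta=0$. Let $k=k_*+\lambda/L_s$ with $|\lambda|\leq1$, and let $|k-k_m|\geq T/L_s$ for all the other terms. Then
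$$
|a(L_st)-\gamma(t)|\leq C_A(T^{-1}+L_s^{-1/2})|a(L_s)|,\qquad1\leq t\leq4,
$$
where $\gamma'=\mathbf 1_{[2,3]}\,\beta e^{-2i\lambda t}\bar\gamma$ and $\gamma(1)=a(L_s)$.
\end{lemma}

\begin{proof}
By \eqref{a2}, the supremum and the total variation of $a$ on $[L_s,L_{s+1}]$ are at most $C_A|a(L_s)|$. We write \eqref{a2} in integral form and measure errors relative to $|a(L_s)|$. The remainder $r$ and the other blocks contribute $O(1/L_s)$. In the resonant term $(k_*/k)L_s^{-1}\Theta_s\beta e^{2i(k_*-k)x}\bar a$ we replace $(k_*/k)\Theta_s$ by $\mathbf 1_{[2L_s,3L_s]}$, at a cost $O(L_s^{-1/2})$. Each remaining term is a multiple of $L_s^{-1}\Theta_se^{i\omega x}a$ or $L_s^{-1}\Theta_se^{i\omega x}\bar a$ with $|\omega|\geq\min\{2T/L_s,c\}$. After integration by parts these contribute $O(T^{-1}+L_s^{-1})$. Gronwall's inequality completes the proof.
\end{proof}

For $\lambda=0$ we have $\gamma(4)=\mathcal M(\beta)\gamma(1)$, where $\mathcal M(\beta)$ is the exponential of the real-linear map $\gamma\mapsto\beta\bar\gamma$. The maps $\mathcal M(\beta)$ are exactly the positive symmetric maps of $\C=\R^2$ with determinant one.

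We say that $\mu$ is \emph{held} in the block $f_s$ if this block contains the term $(k,-2\alpha/\bar\alpha)$, where $\alpha=a(\sum_{s'<s}f_{s'},\mu;L_s)$. This is a recursive prescription, and $\mathcal M(-2\alpha/\bar\alpha)\alpha=e^{-2}\alpha$. By \eqref{causal} and Lemma~\ref{block}, for each $A$ there is $T(A)$ with the following property. If $\mu$ is held in a block of size at most $A$ and index $s\geq T(A)$, and $|k-k_m|\geq T(A)/L_s$ for the other terms, then
\begin{equation}\label{hold}
|a(L_{s+1})|\leq|a(L_s)|/4,\qquad|a(x)|\leq2|a(L_s)|\quad\text{on }[L_s,L_{s+1}].
\end{equation}

\section{Optimality of the assumptions}\label{s7}

In this section we prove Theorem~\ref{T2}. We say that a profile $f$ \emph{traps} a finite set $E$ of interior points of $I_0$ if its blocks have bounded sizes and \eqref{hold} holds for all $\mu\in E$ and all large $s$. Then $\varepsilon(x)\leq C/x$, and for $\mu\in E$
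\begin{equation}\label{decay}
|a(x)|\leq C(t/x)|a(t)|,\qquad x_0\leq t\leq x.
\end{equation}
By \eqref{a1}, the points of $E$ are eigenvalues.

Let $\tilde f$ have the same blocks as $f$ for $s<s_1$, and suppose that \eqref{hold} holds for $\tilde f$ and a point $\mu\in E$ for all $s\geq s_1$. By \eqref{causal}, \eqref{decay}, and \eqref{a1},
\begin{equation}\label{keep}
\rho_{\tilde f}(\{\mu\})\to\rho_f(\{\mu\})\qquad\text{as }s_1\to\infty.
\end{equation}
In particular we can \emph{add} any interior point $\mu'$ of $I_0$ to $E$, with an arbitrarily small change of the old weights: we hold all the points of $E\cup\{\mu'\}$ in the blocks $s\geq s_1$. The next lemma is an analogue of Kiselev's splitting lemma \cite{Ki}.

\begin{lemma}\label{split}
Let $f$ trap $E$, let $\mu_-\in E$, and let $\epsilon>0$. There is $A$ such that, for every sufficiently large $s_1$, one can find $\mu_+\notin E$ with $|\mu_+-\mu_-|<\epsilon$ and a profile $\tilde f$ with the following properties. It traps $E\cup\{\mu_+\}$, it has the same blocks as $f$ for $s<s_1$, and its other blocks have size at most $A$. Moreover, the ratios
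$$
\frac{2\rho_{\tilde f}(\{\mu_\pm\})}{\rho_f(\{\mu_-\})}\qquad\text{and}\qquad\frac{\rho_{\tilde f}(\{\mu\})}{\rho_f(\{\mu\})},\quad\mu\in E\setminus\{\mu_-\},
$$
lie in $(1-\epsilon,1+\epsilon)$.
\end{lemma}

\begin{proof}
We use a small parameter $\lambda_0>0$ and a large parameter $A_0$, chosen at the end independently of $s_1$. Limits are taken as $L=L_{s_1}\to\infty$. The subscripts $\pm$ refer to $\mu_\pm$, and $M=\|w(f,\mu_-)\|^2$.

\emph{Step one: two close energies for the profile $f$.} Let $\tau>0$ be a small constant depending on $f$. Let $s_2$ be the least integer with
$$
\eta:=2\lambda_0/L_{s_2}\leq\tau|a_-(L)|^2,
$$
and put $k_+=k_-+\eta$ and $L'=L_{s_2}$. Then $\eta\asymp|a_-(L)|^2$. By \eqref{decay}, $\eta L\to0$ and $L'/L\to\infty$. We claim that
\begin{equation}\label{claim}
|a_\pm(L)|^2\asymp\eta,\qquad\Im(a_+\bar a_-)(L)=(2M+o(1))\eta,\qquad\int_{x<L}w_\pm^2\to M.
\end{equation}
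Let $\zeta_x(t)$ be $1$ for $t\leq x$, $0$ for $t\geq x+1$, and linear in between. Test the equations for $w_\pm$ with $\zeta_xw_\mp$, subtract, and use \eqref{a1}. For $x_0\leq x\leq L$ we get
\begin{equation}\label{green}
k_-\Im(a_+\bar a_-)(x)=(\mu_+-\mu_-)\int_{\G_0}\zeta_xw_+w_-+O(x^{-1}+\eta x)|a_+a_-|(x).
\end{equation}
By \eqref{a2},
$$
\bigl|(\log|a_+/a_-|)'\bigr|\leq\frac Cx\Bigl(\frac{|\Im(a_+\bar a_-)|}{|a_+a_-|}+\eta x\Bigr)+|r_+|+|r_-|.
$$
Fix a large $x_1$. On bounded sets $w_+\to w_-$ and $a_+\to a_-$. As long as $|\log|a_+/a_-||\leq1$ on $[x_1,x]$, with $x\leq L$, the integral in \eqref{green} stays bounded. Then, by \eqref{decay},
$$
\bigl|\log|a_+(x)/a_-(x)|\bigr|\leq o(1)+\frac C{x_1}+C\eta\int_{x_1}^L\frac{dt}{t|a_-(t)|^2}\leq o(1)+\frac C{x_1}+C\tau.
$$
For suitable $x_1$ and $\tau$ this is less than $1/2$. By continuity the bound holds on all of $[x_1,L]$. Dominated convergence now gives $\|w_+-w_-;L^2(\{x<L+1\})\|\to0$, and \eqref{claim} follows from \eqref{green}.

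\emph{Step two: the new blocks.} Put
$$
\theta_0=\tfrac12\arcsin(\lambda_0/A_0),\qquad\kappa=A_0\cos2\theta_0,\qquad\vartheta=2\lambda_0+\theta_0.
$$
Define $\varrho>0$ by $\varrho^2\sin2\vartheta=\Im(a_+\bar a_-)(L)$. The real-linear map taking $a_\pm(L)$ to $\pm\varrho e^{\mp i\vartheta}$ has determinant one. By \eqref{claim} it is bounded uniformly in $s_1$. Its polar decomposition gives a real $\alpha$ and a uniformly bounded $\beta$ with
$$
\mathcal M(\beta)a_\pm(L)=\pm\varrho e^{i\alpha\mp i\vartheta}.
$$
Choose $s_*\geq1$ with $2\lambda_04^{s_*}\geq T(2|E|+2)$. In every block of $\tilde f$ with $s\geq s_1$ we hold the points of $E\setminus\{\mu_-\}$. The only further terms are:
\begin{itemize}
\item the term $(k_-,\beta)$ in the block $s_1$;
\item the term $((k_++k_-)/2,-A_0e^{2i\alpha})$ in the block $s_2$;
\item the terms holding $\mu_+$ and $\mu_-$ in the blocks $s\geq s_2+s_*$.
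\end{itemize}
The sizes are bounded independently of $s_1$. For large $s_1$, \eqref{hold} holds wherever a point is held. So $\tilde f$ traps $E\cup\{\mu_+\}$, and \eqref{keep} applies to $E\setminus\{\mu_-\}$.

\emph{Step three: the new weights.} From now on $a_\pm$ and $w_\pm$ refer to $\tilde f$. We use \eqref{causal}, and apply Lemma~\ref{block} to the blocks $s_1\leq s<s_2+s_*$. The relative errors are $O(L_s^{-1/2})$, and their sum tends to zero. In the block $s_1$ the parameter $\lambda$ is $0$ or $\eta L=o(1)$. Thus
$$
a_\pm=\pm\varrho e^{i\alpha\mp i\vartheta}+o(\varrho)\qquad\text{on }[4L,2L'].
$$
In the block $s_2$ we have $\lambda=\pm\lambda_0$. Since $A_0e^{\pm2i\theta_0}=\kappa\pm i\lambda_0$, the model equation with these initial values has the solution
$$
\gamma_\pm(t)=\pm\varrho\,e^{i\alpha\mp i(\lambda_0t+\theta_0)}e^{-\kappa(t-2)},\qquad2\leq t\leq3.
$$
Hence $|a_\pm|=\varrho(e^{-\kappa}+o(1))$ on $[3L',4^{s_*}L']$, and afterwards \eqref{hold} applies. For $x>L$ the amplitude is constant on each period of the wave, up to a factor $1+o(1)$. So \eqref{a1} gives
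$$
\int_{x>L}w_\pm^2=\bigl(\tfrac12+o(1)\bigr)\int_L^\infty|a_\pm|^2dx=\varrho^2L'\bigl(1+O(\kappa^{-1}+4^{s_*}e^{-2\kappa})+o(1)\bigr),
$$
with an absolute constant in the $O$-term. By \eqref{claim}, $\varrho^2L'\to4\lambda_0M/\sin2\vartheta$. We take $\lambda_0$ small, which fixes $s_*$, and then $A_0$ large. For large $s_1$ the last integral is then as close to $M$ as we wish. The integral over $x<L$ tends to $M$ by \eqref{claim} and \eqref{causal}. Therefore $\|w_\pm\|^2$ is as close to $2M$ as we wish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
{\it 1.} Start from $f=0$ and add the point $\mu_0$. Let $m>0$ be its weight, and put $E_0=\{\mu_0\}$. At stage $j\geq1$ we split the points of $E_{j-1}$ one after another, obtaining a set $E_j$ of $2^j$ points. Then we add one new point, which is never split. The added points are chosen to be dense in $I_0$. Let $f^{(j)}$ be the profile after stage $j$.

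In each operation the bound on the sizes is fixed before $s_1$. So we can keep the size of the block $s$ at most $\min\{s,h(L_s)\}$. We make the errors so small that each point of $E_j$ has weight between $2^{-j-1}m$ and $2^{1-j}m$ for $f^{(j)}$, and each added point always keeps at least half of its initial weight.

After stage $j$ we surround the points of $E_j$ by disjoint closed intervals of length at most $4^{-j}$ and of $\rho_{f^{(j)}}$-measure less than $3\cdot2^{-j}m$. We place the points and intervals of each stage in the interiors of the intervals of the preceding stage. Two profiles with the same blocks for $s<s_1$ differ by $O(s_1/L_{s_1})$ in $C^1$, and the measure of a closed set is upper semicontinuous in $f$. So we may take all later $s_1$ so large that every profile with the same earlier blocks gives each of these intervals measure less than $2^{2-j}m$.

As the indices $s_1$ tend to infinity, $f^{(j)}$ converges in $C^1$ to a profile $f$. Let $\mathcal K_j$ be the union of the intervals of stage $j$, and let $\mathcal K=\bigcap\mathcal K_j$. This set has Lebesgue measure zero and contains no atom of $\rho_f$. On the other hand,
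$$
\rho_f(\mathcal K_j)\geq\limsup_{j'\to\infty}\rho_{f^{(j')}}(\mathcal K_j)\geq m/2,
$$
so $\rho_f(\mathcal K)\geq m/2$. Thus $\rho_f$ has a nonzero singular continuous part in $I_0$. By the same semicontinuity, the added points are atoms of $\rho_f$, hence eigenvalues.

It remains to check \eqref{fbound}. Let $x\geq8$ and $\theta^2\leq x$. The right hand side of \eqref{Theta} is at most $e^{-x}$ if $L_s\leq x/8$, and at most $e^{1-L_s}$ if $L_s\geq x$. For the remaining indices, at most two in number, it is at most $e^8$, and the sizes are at most $h(x)$. Summation gives \eqref{fbound}.

{\it 2.} After enlarging $W$ it suffices to obtain $f\to0$, since the Cauchy estimates then give $f'\to0$. By \eqref{Theta}, in the region $|\Im z|\leq W(x)$, $x=\Re z\geq1$, we have
$$
\log|\Theta_s(z)|+2k_I|\Im z|\leq\bigl(W(x)^2-d_s(x)^2\bigr)/L_s+2k_IW(x).
$$
The right hand side is at most $o(L_s)$ for $x\leq6L_s$, and it is negative for $x\geq6L_s$ if $s$ is large. So it is bounded by some $m_s\geq0$ with $m_s=o(L_s)$. Put $\epsilon_s=e^{-m_s-\sqrt{L_s}}$, so that $|\log\epsilon_s|=o(L_s)$.

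Fix $k_s$ such that the points $\nu_1+k_s^2$ are dense in $I_0$. Let $\mathcal P$ be the set of profiles whose block $f_s$ consists of one term $(k_s,\beta_s)$ with $|\beta_s|\leq\epsilon_s$. It is a compact metrizable space in the product topology. For $f\in\mathcal P$ the series $\sum f_s$ converges uniformly in our region and each block tends to zero there, so $f\to0$.

We integrate \eqref{a2} over $[L_s,L_{s+1}]$ as in Lemma~\ref{block}, replacing $a$ by $a(L_s)$ on the right hand side. Since $e^{-cL_s}=o(\epsilon_s)$, we get $a(L_{s+1})/a(L_s)=1+O(\epsilon_s)$ for all $\mu\in I_0$. For $k=k_s+\lambda/L_s$ with $|\lambda|\leq\pi$ we get, more precisely,
\begin{equation}\label{born}
\frac{a(L_{s+1})}{a(L_s)}=1+\beta_s\frac{\overline{a(L_s)}}{a(L_s)}\int_2^3e^{-2i\lambda t}dt+o(\epsilon_s).
\end{equation}
In particular $a_\infty(f,\mu)=\lim_sa(L_s)$ is continuous and nonzero on $\mathcal P\times I_0$.

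If $f$ is a finite sum of blocks, then the coefficients of $\Delta_f$ stabilize faster than any exponential, and $I_0$ contains no eigenvalue. In this case the classical limiting absorption principle \cite{Gu,NP} states that $v=(\Delta_f-\mu-i0)^{-1}F$ exists locally uniformly in $\mu$ and is asymptotic to $\alpha e^{ikx}\Phi$ for some $\alpha\in\C$. Green's formula gives $\Im(v,F)=k|\alpha|^2$ and $1=(w,F)=k|\alpha a_\infty|$. Hence
\begin{equation}\label{density}
d\rho_f=\frac{d\mu}{\pi k\,|a_\infty(f,\mu)|^2}\qquad\text{inside }I_0.
\end{equation}
By continuity \eqref{density} holds for all $f\in\mathcal P$.

Let $\mathcal O$ be an open disc with rational center and radius whose real diameter lies in $I_0$, and let $N\in\mathbb N$. Consider the set of $f\in\mathcal P$ for which $|a_\infty(f,\cdot)|^2$ extends from the diameter to an analytic function in $\mathcal O$ bounded by $N$. By Montel's theorem this set is closed. Suppose that it has an interior point. Then it contains a finite sum $f$, together with $f+f_s$ for all large $s$ and all $|\beta_s|\leq\epsilon_s$.

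Let $s\to\infty$ so that $\nu_1+k_s^2$ tends to the center of $\mathcal O$. Take $\beta_s=\epsilon_sa/\bar a$ with $a=a(f,\nu_1+k_s^2;L_s)$, and put
$$
g_s=|a_\infty(f+f_s,\cdot)|^2-|a_\infty(f,\cdot)|^2.
$$
For both profiles $a_\infty=a(L_{s+1})(1+O(e^{-cL_s}))$. By \eqref{causal} and \eqref{born}, the function $g_s$ is $O(\epsilon_s)$ on the diameter, is at least $c\epsilon_s$ at $k=k_s$, and is $o(\epsilon_s)$ at $k=k_s+\pi/L_s$. Thus $|g_s'|\geq c\epsilon_sL_s$ at a real point close to the center.

On the other hand, $|g_s|\leq2N$ in $\mathcal O$. The two-constants theorem gives $|g_s(\mu)|\leq C\epsilon_s^{1-C|\Im\mu|}$ near the center. The Cauchy estimate on a circle of radius $1/|\log\epsilon_s|$ then gives $|g_s'|\leq C\epsilon_s|\log\epsilon_s|=o(\epsilon_sL_s)$, a contradiction.

By Baire's theorem some $f\in\mathcal P$ lies in none of these countably many sets. For this $f$ the density \eqref{density} is not real analytic on any subinterval of $I_0$. A meromorphic continuation of $((\Delta_f-\mu)^{-1}F,F)$ across a point of $I_0$ would make it real analytic on some subinterval. So no such continuation exists.
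\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} Yu.~M. Berezanskii, {\em Expansions in eigenfunctions of selfadjoint operators} (American Mathematical Society, 1968).

\bibitem{Ga} P.~X. Gallagher, `The large sieve', {\em Mathematika} 14 (1967) 14--20.

\bibitem{Gu} L. Guillop\'e, `Th\'eorie spectrale de quelques vari\'et\'es \`a bouts', {\em Ann. Sci. \'Ecole Norm. Sup.} 22 (1989) 137--160.

\bibitem{JL} S. Jitomirskaya and W. Liu, `Noncompact complete Riemannian manifolds with singular continuous spectrum embedded into the essential spectrum of the Laplacian, I. The hyperbolic case', arXiv:1908.03808.

\bibitem{K1} V. Kalvin, `Complex scaling for the Dirichlet Laplacian in a domain with asymptotically cylindrical end', arXiv:0906.0601.

\bibitem{K2} V. Kalvin, `Aguilar-Balslev-Combes theorem for the Laplacian on a manifold with an axial analytic asymptotically cylindrical end', arXiv:1003.2538.

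\bibitem{K3} V. Kalvin, `Exponential decay of eigenfunctions and accumulation of eigenvalues on manifolds with axial analytic asymptotically cylindrical ends', arXiv:1007.4319.

\bibitem{K4} V. Kalvin, `Limiting absorption principle and perfectly matched layer method for Dirichlet Laplacians in quasi-cylindrical domains', arXiv:1110.4912.

\bibitem{Kir} K. Kirchg\"assner, `Wave-solutions of reversible systems and applications', {\em J. Differential Equations} 45 (1982) 113--127.

\bibitem{Ki} A. Kiselev, `Imbedded singular continuous spectrum for Schr\"odinger operators', {\em J. Amer. Math. Soc.} 18 (2005) 571--603.

\bibitem{KLS} A. Kiselev, Y. Last, and B. Simon, `Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators', {\em Commun. Math. Phys.} 194 (1998) 1--45.

\bibitem{KMR} V.~A. Kozlov, V.~G. Maz'ya, and J. Rossmann, {\em Elliptic boundary value problems in domains with point singularities} (American Mathematical Society, 1997).

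\bibitem{KT} D. Krej\v{c}i\v{r}\'{\i}k and R. Tiedra de Aldecoa, `The nature of the essential spectrum in curved quantum waveguides', {\em J. Phys. A} 37 (2004) 5449--5466.

\bibitem{Mi} A. Mielke, `Reduction of quasilinear elliptic equations in cylindrical domains with applications', {\em Math. Methods Appl. Sci.} 10 (1988) 51--66.

\bibitem{Na} S.~N. Naboko, `Dense point spectra of Schr\"odinger and Dirac operators', {\em Theoret. Math. Phys.} 68 (1986) 646--653.

\bibitem{NP} S.~A. Nazarov and B.~A. Plamenevsky, {\em Elliptic problems in domains with piecewise smooth boundaries} (de Gruyter, 1994).

\bibitem{Nei} A.~I. Neishtadt, `The separation of motions in systems with rapidly rotating phase', {\em J. Appl. Math. Mech.} 48 (1984) 133--139.

\bibitem{Nen} G. Nenciu, `Linear adiabatic theory. Exponential estimates', {\em Commun. Math. Phys.} 152 (1993) 479--496.

\bibitem{RT} S. Richard and R. Tiedra de Aldecoa, `Spectral analysis and time-dependent scattering theory on manifolds with asymptotically cylindrical ends', arXiv:1108.5018.

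\bibitem{Si} B. Simon, `Some Schr\"odinger operators with dense point spectrum', {\em Proc. Amer. Math. Soc.} 125 (1997) 203--208.

\end{thebibliography}
\end{document}
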